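\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmRm}{Theorem Rm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\def\en{\mathbb N}
\def\qe{\mathbb Q}
\def\er{\mathbb R}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand\setsep{;\ }
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}
\title[Norm-attaining functionals on Read's space]{Norm-attaining functionals on Read's space: a~direct proof}
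\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Rmoutil answered a question of G.~Godefroy by showing that no $2$-dimensional subspace of the dual of Read's space consists of norm-attaining functionals. We prove this from the definition of the norm in less than a page. On any finite set of norm-attaining functionals, the dual norm turns out to be the absolute value of a single linear form. Read's theorem on proximinal subspaces is not used, and follows as a corollary.

We also give a short proof of Rmoutil's theorem on renormings for which a prescribed subspace is not proximinal although its annihilator consists of norm-attaining functionals.
\end{abstract}

\maketitle

\section{Introduction}
For a real Banach space $X$, write $\NA(X)$ for the set of those $f\in X^*$ which satisfy $f(x)=\|f\|$ at some unit vector $x$. A subspace $Y\subset X$ is \emph{proximinal} if every point of $X$ has a nearest point in $Y$. For a closed subspace $Y$ of finite codimension, consider two conditions:
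\begin{enumerate}[\bf (A)]
\item $Y$ is proximinal.
\item Every functional in the annihilator $Y^\bot$ attains its norm.
\end{enumerate}
The first implies the second, while the converse can fail \cite{Ind82}. Spaces in which the two are equivalent are called $R(1)$ spaces \cite{Ind87}.

C.J.~Read \cite{Read} found an equivalent norm on $c_0$ for which {\bf (A)} never holds in codimension $2$ or more. The corresponding question about {\bf (B)} is due to G.~Godefroy.

\begin{problem}[{\cite[Problem III]{God}}]\label{Prob}
If $X$ is an infinite-dimensional Banach space, must some $2$-dimensional subspace of $X^*$ lie in $\NA(X)$?
\end{problem}

\begin{thmRm}[M.~Rmoutil {\cite[Theorem 4.2]{Rm}}]
If $X$ is Read's space (Definition~\ref{D:Read}), then every linear subspace contained in $\NA(X)$ has dimension at most one.
\end{thmRm}

Rmoutil shows that {\bf (B)} forces $X/Y$ to be strictly convex, deduces {\bf (A)}, and appeals to Read's theorem. V.~Kadets, G.~L\'opez and M.~Mart\'{\i}n \cite{KLM} shortened the first step by proving that $X^{**}$ is strictly convex. Both proofs depend on the whole of Read's argument, which combines directional derivatives of the norm, a weak$^*$ separation in $\ell_1$ and a dimension count in $\ell_\infty/c_0$. Together with D.~Werner, the same three authors \cite{KLMW} later gave a simpler solution of Problem~\ref{Prob}, valid for many spaces; see also the refinement in \cite{Mar}. It rests on a dense operator range in the dual which meets the span of the original norm-attaining functionals only at $0$. It produces different norms and, as they point out, does not cover Read's.

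Our proof concerns Read's own norm and uses none of these tools. By perturbing one coordinate of a point at which $f$ attains its norm, we show in Section~3 that
$$\|f\|=|L(f)|,$$
where $L(f)$ is a limit of rescaled coordinates of $f$. One and the same $L$ serves for any finitely many norm-attaining functionals. Since $L$ is linear, its absolute value cannot be a norm on a plane, and Theorem~Rm follows in Section~4.

Two ingredients come from earlier work. The estimate in Lemma~\ref{L:key} is a one-coordinate form of Read's ``approximate linearity'' \cite[Lemma 3.2]{Read}, and the same rescaled coordinates occur in \cite[Theorem 4.2]{Read}. Testing $f+g$ and $f-g$ for a cancellation of signs is the device of \cite[Theorem 3.1]{KLMW}. What we add is that the estimate, applied directly to a norm-attaining functional, computes its norm. This removes the passage through proximinality, the separation arguments and the dimension count.

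The remaining material is not needed for Theorem~Rm. Corollary~\ref{C:Read} recovers Read's theorem and the $R(1)$ property of his space. Example~\ref{E:explicit} solves Problem~\ref{Prob} with a norm given by a closed formula. Section~5 reproves the renorming theorem \cite[Theorem 5.6]{Rm}.

\section{Notation and Definitions}
The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. A norm and its dual norm are denoted by the same symbol. We write $x(j)$ for the $j$-th coordinate of a sequence $x$, $e_j$ for the unit vectors, and $\langle x,u\rangle=\sum_j x(j)u(j)$ for $x\in c_0$ and $u\in\ell_1$. The finitely supported rational sequences form the countable dense subset $c_{00}(\qe)$ of $\ell_1$.

\begin{definition}[C.J.~Read \cite{Read}]\label{D:Read}
Fix a sequence $(u_n)_{n=1}^\infty$ in $c_{00}(\qe)$ taking each value in $c_{00}(\qe)$ infinitely often, and positive integers $a_1<a_2<\dots$ with
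$$\supp u_n\subset[1,a_n)\quad\text{and}\quad \|u_n\|_1\leq a_n\qquad(n\in\en).$$
\emph{Read's space} is $c_0$ with the equivalent norm
\begin{equation}\label{E:norm}
\vertiii{x}=\|x\|_\infty+\sum_{n=1}^\infty 2^{-a_n^2}\,|\langle x,u_n-e_{a_n}\rangle|.
\end{equation}
\end{definition}

For $u\in c_{00}(\qe)$ and a functional $f$ on this space we put
$$L_u(f):=\lim_{\substack{k\to\infty\\ u_k=u}}2^{a_k^2}f(e_{a_k})$$
whenever the limit exists in $\er$. Note that $L_u$ is linear on its domain.

\section{A lemma}

\begin{lemma}\label{L:key}
Let $X$ be Read's space, and let $f\in X^*$ and $x\in S_X$ satisfy $f(x)=\vertiii{f}$. If $u\in c_{00}(\qe)$ and $\langle x,u\rangle\neq0$, then $L_u(f)$ exists and
$$|L_u(f)|=\vertiii{f}.$$
\end{lemma}

\begin{proof}
We may assume that $\vertiii{f}=1$ and, after changing the signs of both $f$ and $x$ if necessary, that $\langle x,u\rangle>0$. Since $x\in c_0$, for each sufficiently large $k$ with $u_k=u$ there is $t>0$ such that
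$$|x(a_k)|+t<\min\{\|x\|_\infty,\langle x,u\rangle\}.$$
Replace $x$ by $x\pm te_{a_k}$ in \eqref{E:norm}, and look at each term.
\begin{itemize}
\item The supremum norm is unchanged, by the choice of $t$.
\item The terms with $n<k$ are unchanged, as $u_n-e_{a_n}$ is supported in $[1,a_n]$.
\item The term with $n=k$ changes by exactly $\mp t\,2^{-a_k^2}$, because the number inside the absolute value moves from $\langle x,u\rangle-x(a_k)$ to $\langle x,u\rangle-x(a_k)\mp t$, and both are positive.
\item A term with $n>k$ changes by at most $t\,2^{-a_n^2}|u_n(a_k)|\leq t\,a_n2^{-a_n^2}$.
\end{itemize}
As $f(x)=\vertiii{x}$ and $\vertiii{f}=1$, we obtain
$$\pm tf(e_{a_k})\leq\vertiii{x\pm te_{a_k}}-\vertiii{x}\leq\mp t\,2^{-a_k^2}+t\sum_{n>k}a_n2^{-a_n^2}.$$
Multiply by $2^{a_k^2}/t$ and use both signs. Since $a_n^2-a_k^2\geq a_n$ for $n>k$, this gives
$$\big|2^{a_k^2}f(e_{a_k})+1\big|\leq\sum_{n>k}a_n2^{-a_n}\leq\sum_{m>a_k}m2^{-m}.$$
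The right-hand side tends to $0$ as $k\to\infty$, so $L_u(f)=-1$.
\end{proof}

\section{$\NA(X)$ contains no plane}

A subspace of dimension at least $2$ contains two linearly independent unit vectors together with their sum and difference. The next statement therefore implies Theorem~Rm.

\begin{theorem}\label{T:main}
Let $X$ be Read's space and $f,g\in S_{X^*}$. If $f$, $g$, $f+g$ and $f-g$ all belong to $\NA(X)$, then $f=\pm g$.
\end{theorem}

\begin{proof}
Let the four functionals attain their norms at $x_1,\dots,x_4\in S_X$. Each set $\{u\in\ell_1\setsep\langle x_i,u\rangle\neq0\}$ is open and dense, so some $u\in c_{00}(\qe)$ belongs to all four. By Lemma~\ref{L:key}, $L_u(f)$ and $L_u(g)$ lie in $\{-1,1\}$, whence $L_u(f+\theta g)=0$ for a suitable sign $\theta$. The same lemma now yields $\vertiii{f+\theta g}=0$.
\end{proof}

\begin{corollary}[\cite{Read}, \cite{Rm}]\label{C:Read}
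Let $Y$ be a closed subspace of finite codimension in Read's space $X$. Then {\bf (A)} and {\bf (B)} are equivalent, and both fail if the codimension is at least $2$.
\end{corollary}

\begin{proof}
Assume {\bf (A)}. Any $f\in Y^\bot$ induces a functional of the same norm on the finite-dimensional space $X/Y$, and this attains its norm at a coset of norm one. By proximinality the coset contains a unit vector, so $f\in\NA(X)$.

Assume {\bf (B)}. By Theorem~Rm, either $Y=X$ or $Y=\Ker(f)$, where $f\in S_{X^*}$ and $f(z)=1$ for some $z\in S_X$. In the latter case $\vertiii{x-y}\geq|f(x)|$ for all $x\in X$ and $y\in Y$, with equality at $y=x-f(x)z$. Thus {\bf (A)} holds.
\end{proof}

If one only wants some counterexample to Problem~\ref{Prob}, the enumeration of $c_{00}(\qe)$ and the error term can be avoided as well.

\begin{example}\label{E:explicit}
For $x\in c_0$ put
$$s_n(x):=\sum_{j=1}^n\frac{x(j)}{n^j},\qquad p(x):=\|x\|_\infty+\sum_{n=1}^\infty2^{-n}|s_n(x)|.$$
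Then $p$ is a norm and $\|x\|_\infty\leq p(x)\leq2\|x\|_\infty$. We show that $\NA(c_0,p)$ contains no $2$-dimensional subspace.

Let $f(x)=p(f)=p(x)=1$, and let $x(m)$ be the first non-zero coordinate of $x$. Suppose that $x(m)>0$. For all large $k>m$ we have $|x(k)|<\|x\|_\infty<(k-1)x(m)$. For such $k$ and small $|t|$, the vector $y=x+te_k$ satisfies $\|y\|_\infty=\|x\|_\infty$, $s_n(y)=s_n(x)$ for $n<k$, and
$$n^ms_n(y)\geq x(m)-\frac{\|x\|_\infty}{n-1}>0\qquad(n\geq k).$$
With $w_k:=\sum_{n\geq k}2^{-n}n^{-k}>0$, it follows that
$$tf(e_k)\leq p(x+te_k)-p(x)=tw_k.$$
Since $t$ may have either sign, $f(e_k)=w_k$. If $x(m)<0$, we get $f(e_k)=-w_k$ by symmetry. Hence the linear form $L(f):=\lim_k f(e_k)/w_k$ is defined on $\NA(c_0,p)$ and satisfies $|L(f)|=p(f)$ there. So $L$ is injective on every subspace contained in $\NA(c_0,p)$, and such a subspace has dimension at most one.
\end{example}

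\section{A non-$R(1)$ renorming}
As in \cite{Rm}, we use James's theorem \cite{Jam}, by which every non-reflexive Banach space carries a functional that does not attain its norm. The convex body $D$ below, and the idea of removing non-exposed extreme points from it, are also taken from \cite{Rm}. There the unit ball comes from a general lemma, proved by analysing limits of convex combinations. We do not reprove that lemma, since for the theorem a single inequality suffices.

\begin{theorem}[{\cite[Theorem 5.6]{Rm}}]\label{T:renorm}
Suppose that the Banach space $X$ is not reflexive and that $Y\subset X$ is a closed subspace of codimension $d$, where $2\leq d<\infty$. Then {\bf (B)} holds and {\bf (A)} fails for some equivalent norm on $X$.
\end{theorem}

\begin{proof}
Identify $X$ isomorphically with $Y\times\er^d$ and let $q(y,v):=v$. As $Y$ is not reflexive, James's theorem provides $\varphi\in Y^*$ with $\varphi(B_Y)=(-1,1)$. Let $E$ be the closed Euclidean unit ball of $\er^d$, let $D:=[-e_1,e_1]+E$, and set
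$$B:=\Big\{(y,v)\in B_Y\times D\setsep \tfrac14\big(v_1-\varphi(y)\big)^2+v_2^2\leq1\Big\}.$$
This is a closed, bounded, convex, symmetric neighbourhood of $0$, hence the unit ball of an equivalent norm $N$. We claim that $q(B)$ is $D$ without the four points $\pm e_1\pm e_2$.

Take $v=re_1+w\in D$ with $|r|\leq1$ and $w\in E$. Then $v\in q(B)$ precisely when $\frac14(v_1-s)^2+v_2^2\leq1$ for some $s\in(-1,1)$. If $|v_2|<1$, then
$$\tfrac14(v_1-r)^2+v_2^2=\tfrac14w_1^2+w_2^2\leq\tfrac14+\tfrac34v_2^2<1,$$
so any $s\in(-1,1)$ close enough to $r$ will do. If $|v_2|=1$, then $v=re_1\pm e_2$ and the inequality forces $s=r$, which is allowed exactly when $|r|<1$. The claim follows.

Let $v=e_1+e_2$. Since $v\notin q(B)$, we have $N(y,v)>1$ for every $y\in Y$. But $\lambda v\in q(B)$ for $0<\lambda<1$, so $\inf_{y\in Y}N(y,v)=1$. Thus $(0,v)$ has no nearest point in $Y$, and {\bf (A)} fails.

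Finally, a non-zero $f\in Y^\bot$ has the form $f(y,v)=\langle c,v\rangle$ with $c\in\er^d\setminus\{0\}$. The maximum of $\langle c,\cdot\rangle$ on $D$ is attained at $v=\sgn(c_1)e_1+c/\|c\|_2$, where $\sgn0=0$. Here $|v_2|<1$ if $c_1\neq0$, and $v_1=0$ if $c_1=0$. In both cases $v\in q(B)$. As $q(B)\subset D$, the functional $f$ attains its supremum on $B$, which proves {\bf (B)}.
\end{proof}

\end{document}
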